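\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Bc{\mathcal B}
\def\Pc{\mathcal P}
\def\Qc{\mathcal Q}
\def\Lc{\mathcal L}

\begin{document}

\title{A sharp Minkowski inequality for nearly round surfaces of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the sharp Minkowski inequality $(\int_\Sigma|H|)^2\geq 16\pi|\Sigma|$, with rigidity, for closed connected surfaces immersed in $\R^N$, $N\geq 4$, whose convex hull has a three-dimensional projection containing a ball of almost the area radius. In particular, in every codimension the round sphere minimizes total mean curvature at fixed area among all surfaces close to it in the Hausdorff distance, whatever their topology or curvature.
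\end{abstract}

\section{Introduction}\label{intro}

A classical theorem of Minkowski \cite{Mi} says that a closed convex surface $\Sigma\subset\R^3$ satisfies
\begin{equation}\label{mink}
\Big(\int_\Sigma|H|\,dA\Big)^2\geq 16\pi|\Sigma|,
\end{equation}
with equality only for round spheres. Here $|\Sigma|$ is the area and $H$ is the mean curvature vector, normalized so that $|H|=2$ on the unit sphere. Convexity was weakened by Guan and Li \cite{GL} to mean convexity and star-shapedness, and by Huisken to the outward minimizing property; see \cite{FS} \cite{AFM}. Axially symmetric spheres were treated in \cite{DHMT}. The problem is delicate even near the round sphere: Chodosh, Eichmair and Koerber \cite{CEK} showed that the version of (\ref{mink}) with signed mean curvature fails there. Very recently, (\ref{mink}) was established for all closed embedded surfaces in $\R^3$ by Li and Li \cite{LL1} \cite{LL2}, Fogagnolo and Mazzieri \cite{FM}, and Luo and Wei \cite{LW}. The last two proofs rely on a mean width estimate of Topping \cite{T}, which Miura \cite{M} extended to immersions into $\R^3$.

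Fenchel's inequality for closed curves and Willmore's inequality $\int|H|^2\geq16\pi$ hold with the same constants in every codimension, so one is led to ask whether (\ref{mink}) does too. To our knowledge, the only bounds available for surfaces in $\R^N$, $N\geq4$, come from the Michael--Simon inequality \cite{MS}. In $\R^4$, Brendle's sharp form of that inequality \cite{B} gives (\ref{mink}) with $4\pi$ in place of $16\pi$. The three-dimensional proofs meet real obstacles. A surface of higher codimension encloses no region, so the hulls of \cite{T} \cite{FM} \cite{LW} are not available. The argument of \cite{LL1} ends with Hilbert's spectral inequality on the sphere of directions, and in $\R^N$ that inequality is sharp for the $N$-dimensional ball and not for the three-dimensional one.

In this paper we settle the local form of the question: in every codimension, (\ref{mink}) holds for all closed connected surfaces in a Hausdorff neighborhood of a round sphere (Theorem \ref{local}). Such surfaces may have any genus and any number of sheets, and their tangent planes and curvatures are unrestricted, so this is not a matter of computing a second variation. The result follows from a stability estimate (Theorem \ref{stab}), which also gives (\ref{mink}) under a one-sided condition on a single projection (Theorem \ref{shadow}). We do not prove (\ref{mink}) for all closed surfaces in $\R^N$. That problem remains open, and our neighborhood is obtained by compactness and is not explicit.

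The proof starts from a flux formula that writes the area as an integral against $|H|\,dA$. In Section \ref{height} we show that this measure, spread over the normal spaces, bounds from above the Laplacian of a function $P$ which dominates the support function of $\Sigma$. The function $P$ counts the components of superlevel sets of height functions; in $\R^3$ the idea of using such a count is due to Li and Li \cite{LL1} \cite{LL2}. The main new step, carried out in Section \ref{weight}, replaces Hilbert's inequality by a weighted one which is sharp for the three-dimensional ball. The weight has to penalize every tilting of tangent planes and mean curvature vectors into the extra directions, while keeping a spectral gap. The theorems are stated in Subsection \ref{descr} and proved in Section \ref{proofs}.

\section{Preliminaries and statement of the results}\label{preli}

Throughout, $N\geq4$ and $x:\Sigma\to\R^N$ is a smooth immersion of a closed connected surface, orientable or not. The letters $c$ and $C$ denote positive constants depending only on $N$.

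\subsection{The flux formula and the sphere of directions}\label{review}

We put $H=-\Delta_\Sigma x$. If $\xi$ is normal to $\Sigma$ at a point, $A_\xi$ denotes minus the Hessian there of the height function $\langle x,\xi\rangle$, so that ${\rm tr}\,A_\xi=\langle H,\xi\rangle$. On the set $\{H\neq0\}$ we define
$$
\nu=\frac{H}{|H|},\qquad d\rho=\frac{|H|}{8\pi}\,dA.
$$
Integrating the flux formula ${\rm div}_\Sigma Y^T={\rm div}_\Sigma Y-\langle H,Y\rangle$ for constant fields $Y$ and for $Y=x$ gives
\begin{equation}\label{flux}
\int\nu\,d\rho=0,\qquad \int\langle x,\nu\rangle\,d\rho=\frac{|\Sigma|}{4\pi}.
\end{equation}
We write $K$ for the convex hull of $x(\Sigma)$ and $h(\xi)=\max_K\langle\cdot,\xi\rangle$ for its support function.

Let $S\subset\R^N$ be the unit sphere and let $\E$ denote expectation with respect to the standard Gaussian measure. A function on $S$ is always extended to $\R^N$ so as to be positively homogeneous of degree one. Conversely, to a function $f$ on $\R^N$ we associate the radial average
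$$
f^\natural(\xi)=\int_0^\infty f(s\xi)s^{N-2}e^{-s^2/2}ds\Big/\int_0^\infty s^{N-2}e^{-s^2/2}ds,\qquad\xi\in S.
$$
For a function $u$ on $S$ we set
\begin{equation}\label{B}
\Bc(f,u)=\frac{\sqrt{2\pi}}{4}\,\E\big[fu-\langle\nabla f,\nabla u\rangle\big]
=\int_S\big((N-1)f^\natural u-\langle\nabla f^\natural,\nabla u\rangle\big)d\sigma,
\end{equation}
where $d\sigma$ is a fixed multiple of the round measure. For smooth $u$ both expressions equal $\frac{\sqrt{2\pi}}4\E[f\Delta u]$, because $\langle\xi,\nabla u\rangle=u$.

A {\em flag} is a pair $(T,\nu)$, where $T$ is a $2$-plane and $\nu\perp T$ is a unit vector. It defines the average
$$
\Lambda f=\E f(\varrho\nu+\zeta),
$$
where $\varrho>0$ has density $\varrho e^{-\varrho^2/2}$ and $\zeta$ is an independent standard Gaussian vector in $(T\oplus\R\nu)^\perp$. In polar coordinates, $\Lambda f$ is the integral of $f^\natural$ against a probability measure on a hemisphere of $T^\perp$. Note that $\Lambda\xi=\sqrt{\pi/2}\,\nu$. Each point of $\Sigma$ with $H\neq 0$ carries a flag, with $T$ the tangent plane.

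Finally, we split $\R^N=E\oplus E^\perp$ with $E=\R^3$, and write $\xi=(y,z)$, $x=(x',x'')$ and $\nu=(\nu',\nu'')$. The function $r=|y|$ is the support function of the unit ball of $E$. For a unit vector $\omega\in E$, let $\Lambda_\omega$ be the average defined by the flag $(E\cap\omega^\perp,\omega)$. Since $\Delta r=2/r$,
\begin{equation}\label{Br}
\Bc(f,r)=\int_S\frac2r f^\natural\,d\sigma=\frac1{4\pi}\int_{S^2}\Lambda_\omega f\,d\omega.
\end{equation}

\subsection{Surfaces with a large shadow: the results}\label{descr}

\begin{definition}
We say that $\Sigma$ has a {\em shadow of radius $s$} if the orthogonal projection of $K$ onto some three-dimensional subspace contains a three-dimensional ball of radius $s$.
\end{definition}

We measure the failure of $\Sigma$ to fit into a unit ball of dimension three by
$$
D(\Sigma)=\min_B\int_S(h-h_B)_+^2\,d\sigma,
$$
where $B$ runs over the unit balls of affine $3$-planes and $h_B$ is the support function of $B$.

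\begin{theorem}\label{stab}
There exist $\varepsilon,c>0$, depending only on $N$, such that if $\int_\Sigma|H|\,dA=8\pi$ and $\Sigma$ has a shadow of radius $1-\varepsilon$, then
\begin{equation}\label{stabeq}
|\Sigma|\leq4\pi-c\,D(\Sigma).
\end{equation}
\end{theorem}

The next two statements use the same $\varepsilon$.

\begin{theorem}\label{shadow}
If $\Sigma$ has a shadow of radius $(1-\varepsilon)\sqrt{|\Sigma|/4\pi}$, then (\ref{mink}) holds. Equality occurs if and only if $x$ embeds $\Sigma$ as a round sphere in an affine $3$-plane.
\end{theorem}

\begin{theorem}\label{local}
If $x(\Sigma)$ is within Hausdorff distance $\varepsilon s/2$ of a round $2$-sphere of radius $s$, then (\ref{mink}) holds, with the same case of equality.
\end{theorem}

\section{The geometry of height functions}\label{height}

The following proposition is the only place where the connectedness of $\Sigma$ enters the proof of Theorem \ref{stab}.

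\begin{proposition}\label{comp}
If $x$ is real analytic, there is a Lipschitz function $P\geq h$ on $S$ such that
\begin{equation}\label{key}
\Bc(f,P)\leq\int\Lambda f\,d\rho
\end{equation}
whenever $f^\natural$ is Lipschitz and non-negative. Under rigid motions of $\Sigma$, the function $P$ transforms as $h$ does.
\end{proposition}

\begin{proof}
For an analytic function $g$ on $\Sigma$ with finitely many critical points, let $b(s)$ be the number of components of $\{g>s\}$ and put
$$
\Pc(g)=\int_\R\big(b(s)-\mathbf 1_{\{s<0\}}\big)ds.
$$
Since $\Sigma$ is connected, this is finite. Moreover $\Pc(g)\geq\max g$, and $\Pc(\lambda g+a)=\lambda\Pc(g)+a$ for $\lambda>0$. We define $P(\xi)=\Pc(\langle x,\xi\rangle)$ for almost every $\xi\in\R^N$.

{\em Step 1: the pointwise Laplacian.} The map $G$ from the normal bundle to $\R^N$ which forgets the base point is proper and analytic, with Jacobian $|\det A_\xi|$. Its regular values are the $\xi$ for which $\langle x,\xi\rangle$ is a Morse function. The number of critical points of these functions is bounded, by the uniform finiteness of fibers of proper analytic maps \cite{BM}.

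Near a regular value, each critical value is an analytic function $p(\xi)$. Its gradient is the position of the critical point, and its Hessian is $A_\xi^{-1}$ on the tangent plane and zero on the normal space. As $s$ decreases, $b(s)$ goes up by one at each local maximum, goes down by at most one at each saddle, and is unaffected by local minima. Hence, near almost every $\xi$,
\begin{equation}\label{sum}
P=\sum_{\text{maxima}}p-\sum_{\text{some saddles}}p,
\end{equation}
with a fixed choice of saddles. In dimension two ${\rm tr}\,A_\xi^{-1}={\rm tr}\,A_\xi/\det A_\xi$, so
\begin{equation}\label{ae}
\Delta P(\xi)\leq\sum_{G^{-1}(\xi)}\frac{\langle H,\xi\rangle_+}{|\det A_\xi|}\qquad\text{almost everywhere}.
\end{equation}
The pointwise gradient of $P$ is bounded. Its pointwise Hessian is locally integrable, by the area formula and the identity $\|A_\xi^{-1}\||\det A_\xi|=\|A_\xi\|$.

{\em Step 2: spanning trees.} Consider a finite tree whose vertices are points of $\Sigma$, including all local maxima of $g$, and whose edges are paths in $\Sigma$. The vertices and edges lying in $\{g>s\}$ form a forest which meets every component of this set. Thus $b(s)$ is at most the number of these vertices minus the number of these edges. Integrating in $s$,
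\begin{equation}\label{tree}
\Pc(g)\leq\sum_{\text{vertices }w}g(w)-\sum_{\text{edges }e}\min_e g.
\end{equation}

We claim that equality holds for a tree whose vertices are the critical points of $g$, and on each of whose edges $g$ attains its minimum only at the initial point. We build it by Kruskal's algorithm, going through the critical values in decreasing order. Suppose that the forest built above the critical level $s_0$ has exactly one tree in each component of $\{g>s_0\}$, and add the critical points of level $s_0$ as vertices. If such a point $w$ lies in the closure of a component, the curve selection lemma gives a path from $w$ which enters that component at once and ends at one of its vertices. Add these paths one at a time, omitting those which would close a cycle.

The set $\{g\geq s_0\}$ is the union of the closures of these components and of the new vertices, and distinct closures meet only at critical points. So the new forest has exactly one tree in each component of $\{g\geq s_0\}$, and hence of $\{g>s\}$ for $s$ down to the next critical value. This proves the claim.

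{\em Step 3: restriction to lines.} Fix a coordinate vector $e_0$. The function $\det A_\xi$ is analytic on the normal bundle and does not vanish identically, as one sees at a point of $\Sigma$ farthest from the origin. By Sard's theorem and the coarea formula, the preimage under $G$ of almost every line $\xi_0+te_0$ is an analytic curve on which $\det A_\xi$ has only isolated zeros. Fix such a line and write $g_t=g_0+tk$, where $k=\langle x,e_0\rangle$. Then every $g_t$ has finitely many critical points, and $g_t$ is Morse for all $t$ outside a closed discrete set. We now show that, for any position of the base point $\xi_0$ on the line, there is $m\in\R$ with
\begin{equation}\label{super}
\Pc(g_t)\leq\Pc(g_0)+mt+o(|t|).
\end{equation}

For small $t$, each critical point of $g_t$ is the endpoint of a continuous branch $w(s)$, $s$ between $0$ and $t$, of critical points of $g_s$. Since $\frac{d}{ds}g_s(w(s))=k(w(s))$, we have, uniformly along the branch,
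$$
g_t(w(s))=g_0(w(0))+t\,k(w(0))+o(|t|).
$$
Take the optimal tree for $g_0$ and attach the critical points of $g_t$ to it by these branches. Each new vertex and edge together contribute $o(|t|)$ to the right side of (\ref{tree}) for $g_t$. On an old edge with initial point $w$, the minimum of $g_t$ is $g_0(w)+tk(w)+o(|t|)$, because $w$ is the only minimum point of $g_0$. This gives (\ref{super}).

At a regular value $s$ of $g_0$, the number $b(s)$ is unchanged for small $t$. By Fatou's lemma and (\ref{super}), $t\mapsto\Pc(g_t)$ is therefore continuous. On each interval where $g_t$ is Morse, it has the form (\ref{sum}) outside a discrete set. By (\ref{super}), its derivative can only jump downwards, both on this set and at the ends of the interval.

It follows that $P$ agrees almost everywhere with a Lipschitz function, and that each distributional derivative $\partial_i^2P$ is at most the pointwise one. Hence (\ref{ae}) holds in the sense of distributions. Multiplying by $f\geq0$ and by the Gaussian density, and using the area formula, we get
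$$
\E[f\Delta P]\leq\frac1{(2\pi)^{3/2}}\int_\Sigma|H|\,\Lambda f\,dA.
$$
This is (\ref{key}), both sides of which depend only on $f^\natural$.
\end{proof}

\section{A weight adapted to the round sphere}\label{weight}

We measure the tilt of a flag by
$$
d^2=|\nu''|^2+|e_1''|^2+|e_2''|^2,
$$
where $e_1,e_2$ is an orthonormal basis of $T$. A flag with small $d$ is the image of some $(E\cap\omega^\perp,\omega)$ under the rotation generated by $(y,z)\mapsto(-X^*z,Xy)$, where $X:E\to E^\perp$ is a small linear map. Put $\theta=X\omega$ and $\tau^2=|X|^2-|\theta|^2$. Then $|X|$ is comparable to $d$, and
$$
\nu'=\omega-\tfrac12X^*X\omega+O(|X|^3),\qquad \nu''=\theta+O(|X|^3).
$$
Under $\Lambda$, the vector $y$ is distributed as $\varrho\nu'-X^*\zeta+O(|X|^3|\zeta|)$, with $\zeta$ a standard Gaussian vector in $E^\perp$.

Differentiating with respect to $X$ and integrating by parts in $\zeta$ and $\varrho$, we find
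\begin{equation}\label{first}
\Lambda f=\Lambda_\omega f+\langle\theta,W_f(\omega)\rangle-\sum_{i=1}^2\langle X\bar e_i,\partial_{\bar e_i}W_f(\omega)\rangle+O\big(\|f^\natural\|_{C^2}|X|^2\big).
\end{equation}
Here $\bar e_1,\bar e_2$ is an orthonormal basis of $E\cap\omega^\perp$ and
$$
W_f(\omega)=\Lambda_\omega(fz/r)\in E^\perp.
$$
The first order terms vanish when $f$ depends only on $y$. For a smooth radial function $F=F(r)$ with bounded derivatives, the identity $\Lambda_\omega(F''-rF')=-\Lambda_\omega(F'/r)$ gives the next term:
\begin{equation}\label{second}
\Lambda F=\Lambda_\omega F+\tfrac12(\tau^2-|\theta|^2)\Lambda_\omega(F'/r)+o(|X|^2).
\end{equation}
Also, the inequality $|\varrho\omega+w|\leq\varrho+\langle\omega,w\rangle+|w|^2/2\varrho$ and the finiteness of $\E\varrho^{-1}$ show that, for all flags,
\begin{equation}\label{rbound}
\sqrt{2/\pi}\,\Lambda r\leq1+Cd^2.
\end{equation}

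Let $\Pi$ be the operator which, for each fixed $(r,z)$, projects a function onto the spherical harmonics of degrees $0$ and $1$ in $\omega=y/r$. It is an isotypic projection for the action of $SO(3)$ on $E$, so it is bounded on $H^1(S)$ and preserves smoothness. For radial $F$ we write
$$
\Lc F=F''+\Big(\frac2r-r\Big)F'+F,
$$
so that $\Bc(F,u)=\frac{\sqrt{2\pi}}4\E[u\Lc F]$.

\begin{proposition}\label{wt}
There is a smooth positive radial function $F$ on $E$ with the following properties. The function $\kappa=\frac r2\Lc F$ is positive for $r>0$. Outside a compact subset of $(0,\infty)$, $F$ is a constant multiple of $e^{-r^2/6}$ and $\kappa$ is a constant multiple of $r^3e^{-r^2/6}$. Moreover, setting
$$
\gamma=\frac{9\kappa}{8r},\qquad a=\Lambda_\omega(\kappa/r),\qquad \Qc(v)=-\Bc(\kappa v,v)-\Bc(\gamma v^2,r),
$$
we have:
\begin{enumerate}
\item[(i)] $\Bc(F,u)=\Bc(\kappa u,r)$ for all $u$, $\ \Lambda_\omega F=\Lambda_\omega(\kappa r)=1$, and $\Lambda_\omega(F'/r)=2a-1$;
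\item[(ii)] $a<1/3$ and $(1-a)^2<\frac92a^2$;
\item[(iii)] $\Lambda F\leq2-|\nu'|-cd^2$ for all flags;
\item[(iv)] $\Qc(v)\geq0$ for all $v\in H^1(S)$ with $\Pi v=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first identity in (i) is the definition of $\kappa$. Taking $u=r$ in it and using (\ref{Br}) gives $\Lambda_\omega(\kappa r)=\Lambda_\omega F$. If $\Lambda_\omega F=1$, integration by parts gives $\Lambda_\omega(F'/r)=1-F(0)$ and $a=1-F(0)/2$. So (i) holds for every $F$ with this normalization.

We first consider
$$
F_1=\tfrac43e^{-r^2/6},\qquad\kappa_1=\tfrac8{27}r^3e^{-r^2/6},
$$
for which $\Lambda_\omega F_1=1$ and $a=1/3$. Let $J$ be the symmetric operator on $T^\perp$ with $\langle J\xi,\xi\rangle=|y|^2$, and let $M=I+J/3$. A Gaussian integration gives
$$
\Lambda F_1=\frac43\Big(\frac{\langle M^{-1}\nu,\nu\rangle}{\det M}\Big)^{1/2}.
$$
The eigenvalues of $J$ lie in $[0,1]$, so $M^{-1}\leq I-J/4$. One eigenvalue is $1$, because $E\cap T^\perp\neq0$, and the others add up to $\tau_0^2=|e_1''|^2+|e_2''|^2$. Therefore
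$$
\Lambda F_1\leq\Big(\frac{4-|\nu'|^2}3\Big)^{1/2}\Big(1+\frac{\tau_0^2}3\Big)^{-1/2}.
$$
The function $n+\sqrt{(4-n^2)/3}$ has derivative at least $2/3$ on $[0,1]$ and equals $2$ at $n=1$. This proves (iii) for $F_1$.

Next, for any $\kappa$,
\begin{equation}\label{Q}
\Qc(v)=\frac{\sqrt{2\pi}}4\,\E\Big[\kappa|\nabla v|^2+\kappa'v\,\partial_rv-\kappa v^2-\frac{9\kappa}{4r^2}v^2\Big].
\end{equation}
For $\kappa=\kappa_1$, the radial density of $\kappa$ times the Gaussian measure is a multiple of $r^5e^{-2r^2/3}$, and $\kappa_1'/\kappa_1=3/r-r/3$. Subtracting the integral in $r$ of the derivative of
$$
r^5e^{-2r^2/3}\Big(\frac3{4r}+\frac r{24}\Big)v^2,
$$
which is zero, we see that (\ref{Q}) is $\sqrt{2\pi}/4$ times the expectation of
$$
\kappa_1\Big[\Big(\partial_rv+\Big(\frac3{4r}-\frac{5r}{24}\Big)v\Big)^2+\Big(\frac3{16r^2}+\frac1{16}+\frac{7r^2}{576}\Big)v^2+\frac{|\nabla_\omega v|^2-6v^2}{r^2}+|\nabla_zv|^2\Big].
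$$
If $\Pi v=0$, the third term has non-negative integral over each sphere on which $r$ and $z$ are constant. So for $F_1$ and any compact interval $I\subset(0,\infty)$ there is $c_I>0$ with
\begin{equation}\label{margin}
\Qc(v)\geq c_I\,\E\big[\mathbf 1_{\{r\in I\}}(|\nabla v|^2+v^2)\big].
\end{equation}

Now fix a nonzero smooth function $\chi(r)\geq0$ supported in $I=[1,2]$, and take
$$
F=\frac{F_1-s\chi}{1-s\Lambda_\omega\chi}
$$
with $s>0$ small. Then $F(0)$ is slightly larger than $4/3$, which gives (ii). Property (iii) persists because $\Lambda(F-F_1)=O(sd^2)$, by (\ref{first}). Property (iv) follows from (\ref{margin}), since (\ref{Q}) is linear in $\kappa$.
\end{proof}

If $\varphi$ is a smooth function on $S$ with $\Pi\varphi=\varphi$, then $\Lambda_\omega(\kappa\varphi)$ and $W_{\kappa\varphi}(\omega)$ are affine in $\omega$, say
\begin{equation}\label{affine}
\Lambda_\omega(\kappa\varphi)=a_0+\langle a_1,\omega\rangle,\qquad W_{\kappa\varphi}(\omega)=\beta_0+\beta_1\omega.
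\end{equation}
By (\ref{Br}), $a_0=\Bc(\kappa\varphi,r)$, and the linear map $\beta_1:E\to E^\perp$ is a constant multiple of
\begin{equation}\label{beta}
\beta(\varphi)=\E\big[\varphi\,\kappa r^{-3}z\otimes y\big].
\end{equation}
The functional $\beta$ is continuous on $L^1(S)$, and $\beta\circ\Pi=\beta$. We put $q=(a_1,\beta_0/a)\in\R^N$.

\begin{proposition}\label{near}
There exists $\delta>0$, depending only on $N$, with the following property. Let $\varphi$ be as above, and suppose that a flag, a point $x\in\R^N$ and a number $t\geq0$ satisfy
$$
d+|x-\nu|+t\|\varphi\|_{C^2}\leq\delta.
$$
Put
$$
\lambda=x''-\frac taW_{\kappa\varphi}(\omega),\qquad\ell=\langle\lambda,z\rangle,\qquad v_x=\langle x,\xi\rangle-r-t\varphi.
$$
Then
$$
\Lambda\big(F-(\kappa+2\gamma\ell)v_x+\gamma\ell^2\big)+\langle x,\nu\rangle\leq2+t\big(a_0+\langle q,\nu\rangle\big)-cd^2+Ct^2|\beta(\varphi)|^2.
$$
\end{proposition}

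\begin{proof}
We write $\approx$ for equality up to an error $o(1)(|X|^2+|\lambda|^2)$, where $o(1)\to0$ as $\delta\to0$. Note that $|x'-\omega|$, $|x''|$ and $|\lambda|$ are $O(\delta)$. The left side is the sum of the following terms.

By (\ref{second}) and Proposition \ref{wt}(i),
$$
\Lambda F\approx1-\big(\tfrac12-a\big)(\tau^2-|\theta|^2).
$$
By (\ref{first}), $\nu'-\Lambda(\kappa y)=O(|X|^2)$, so in the terms which are linear in $x'$ we may replace $x'$ by $\omega$. The function $\kappa(r-\langle\omega,y\rangle)$ vanishes together with its gradient on the ray through $\omega$, and its Hessian there is $\kappa/r$ on $E\cap\omega^\perp$. Thus
$$
\Lambda\big(\kappa(r-\langle x',y\rangle)\big)+\langle x',\nu'\rangle\approx1+\frac a2\tau^2-\frac12|\theta|^2.
$$
Again by (\ref{first}), $\Lambda(\kappa z)=a\theta+O(|X|^2)$, and so
$$
\langle x'',\nu''-\Lambda(\kappa z)\rangle\approx(1-a)\langle\theta,\lambda\rangle+t\,\frac{1-a}a\langle\theta,\beta_0+\beta_1\omega\rangle.
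$$
From (\ref{first}) and (\ref{affine}),
$$
t\Lambda(\kappa\varphi)\approx t\big(a_0+\langle a_1,\nu'\rangle+\langle\theta,\beta_0\rangle\big)+O(t|\beta_1||X|).
$$

Finally, consider $\Lambda(\gamma\ell^2-2\gamma\ell v_x)$. When $X=0$ it equals
$$
\tfrac98a|\lambda|^2-\tfrac94\langle\lambda,ax''-tW_{\kappa\varphi}(\omega)\rangle=-\tfrac98a|\lambda|^2.
$$
To see how it varies with $X$, write
$$
v_x=(\langle\omega,y\rangle-r)+\big(\langle x-\omega,\xi\rangle-t\varphi\big).
$$
The first summand contributes $O(|\lambda||X|^2)$, since it vanishes to second order on the ray through $\omega$. The second summand and the term $\gamma\ell^2$ contribute $O(\delta|\lambda||X|)$. Hence $\Lambda(\gamma\ell^2-2\gamma\ell v_x)\approx-\frac98a|\lambda|^2$.

Adding up, and replacing $\theta$ by $\nu''$ in the terms containing $\beta_0$, the left side is
\begin{align*}
\approx\ &2+t\big(a_0+\langle q,\nu\rangle\big)+O(t|\beta_1||X|)\\
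&-\frac{1-3a}2\tau^2-a|\theta|^2+(1-a)\langle\theta,\lambda\rangle-\frac98a|\lambda|^2.
\end{align*}
By Proposition \ref{wt}(ii), the last line is at most $-c(|X|^2+|\lambda|^2)$. It absorbs the error for small $\delta$, and Young's inequality completes the proof.
\end{proof}

\section{The proofs of Theorems \ref{stab}, \ref{shadow} and \ref{local}}\label{proofs}

We begin with Theorem \ref{stab}. Smooth immersions can be approximated in $C^2$ by analytic ones, and all the quantities involved are continuous under such approximation. After halving $\varepsilon$, it therefore suffices to treat analytic immersions. If the theorem fails, there are analytic surfaces $\Sigma_j$ with $\int d\rho=1$, with shadows of radius tending to $1$, and with
\begin{equation}\label{contra}
|\Sigma_j|/4\pi>1-D(\Sigma_j)/j.
\end{equation}
Here $D(\Sigma_j)>0$, since otherwise $\Sigma_j$ lies in a unit ball and (\ref{flux}) gives $|\Sigma_j|\leq4\pi$. We drop the index $j$ and pass to subsequences freely. From now on $o(\cdot)$ refers to $j\to\infty$.

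\medskip
\noindent{\em Normalization.} Taking $f=1$ in (\ref{key}) gives
$$
e:=1-\Bc(1,P)=(N-1)\int_S(r-P)\,d\sigma\geq0.
$$
In particular $\int h\leq\int r$, so the convex hulls have bounded diameter. After rigid motions they converge to a convex set whose support function satisfies $h_\infty(y,0)\geq r$ and $\int h_\infty\leq\int r$. By convexity, $h_\infty(y,z)+h_\infty(y,-z)\geq2r$, and integration shows that equality holds everywhere. Thus the limit is a translate of the unit ball of $E$. After translating, $h\to r$ uniformly on $S$. Since $P\geq h$ and $e\geq0$, also $P\to r$ in $L^1(S)$.

Let $\Psi(s)=\int_0^s\kappa(s')s'^{-2}ds'$, which is strictly increasing. Choose a $3$-plane $E'$ maximizing $\E[P\,\Psi(r')]$, where $r'$ is the length of the projection of $\xi$ on $E'$. If $P$ is replaced by $r$, the only maximizer is $E$. Indeed, $r$ and $r'$ have the same distribution, so the strict convexity of a primitive of $\Psi$ gives $\E[(r-r')\Psi(r')]<0$ unless $r=r'$. Hence $E'\to E$, and after a small rotation we may assume that $E'=E$. The first order condition at the maximum is then $\beta(P)=0$. Since $\beta$ vanishes on linear functions, a small translation allows us to assume that
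\begin{equation}\label{normal}
\beta(P)=0,\qquad\int_SP\,\xi\,d\sigma=0.
\end{equation}

Let $\eta=\max_S|h-r|\to0$, and define on $S$
$$
u=\min(P-r,\eta),\qquad u_+=P-r-u\geq0,\qquad t^2=\|u\|_{H^1}^2+\int_Su_+\,d\sigma+e.
$$
Then $|u|\leq\eta$ and
\begin{equation}\label{lower}
u\geq h-r\geq\langle x,\xi\rangle-r\qquad\text{for every }x\in K.
\end{equation}
In particular $0<D(\Sigma)\leq t^2$. Applying (\ref{key}) to $f=\eta|\xi|-u$ gives $\int_S|\nabla u|^2\leq C\eta$, so $t\to0$. We may assume that $V=u/t$ converges to some $U$, weakly in $H^1(S)$ and strongly in $L^2(S)$. Since $\beta(u)=-\beta(u_+)=O(t^2)$, we have
\begin{equation}\label{betaU}
\beta(\Pi U)=\beta(U)=0.
\end{equation}

\medskip
\noindent{\em The test function.} Fix a smooth $\varphi$ with $\Pi\varphi=\varphi$, independent of $j$. The constants $c$ and $C$ below do not depend on it. Put $v=u-t\varphi$ and
$$
f=(1-\alpha)f_1+\alpha f_0,\qquad f_1=F-\kappa v-\gamma v^2,\qquad f_0=\sqrt{2/\pi}\,(r-u),
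$$
where $0<\alpha<1/2$ is a small constant depending only on $N$. On $S$ we have
$$
f_1^\natural=F^\natural-kv-gv^2,\qquad f_0^\natural=c_0(r-u),
$$
where $c_0>0$ is a constant and $k,g\geq0$ are $SO(3)$-invariant $C^2$ functions with $g\leq Cr^2$. Since $F^\natural>0$ and $u,v\to0$ uniformly, $f^\natural\geq c_1$ for large $j$, with $c_1>0$ depending only on $N$. Applying (\ref{key}) to $f-c_1$ gives
\begin{equation}\label{main}
\Bc(f,P)+c_1e\leq\int\Lambda f\,d\rho.
\end{equation}

\medskip
\noindent{\em The right side of (\ref{main}).} We claim that, for large $j$ and at all points of $\Sigma$ where $H\neq0$,
\begin{equation}\label{point}
\Lambda f+\langle x,\nu\rangle\leq2+(1-\alpha)t\big(a_0+\langle q,\nu\rangle\big)+Ct^2|\beta(\varphi)|^2.
\end{equation}

Suppose first that $d+|x-\nu|\geq\delta/2$. By Proposition \ref{wt}(iii) and (\ref{rbound}), if $\alpha$ is small enough then
$$
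\Lambda f+\langle x,\nu\rangle\leq2-cd^2-\big(|\nu'|-\langle x,\nu\rangle\big)+o(1).
$$
The point $x$ is within $\eta$ of the unit ball of $E$. For $x$ in that ball, $cd^2+|\nu'|-\langle x,\nu\rangle$ is non-negative and vanishes only when $d=0$ and $x=\nu$. By compactness, the right side stays below $2$ by a fixed amount for large $j$, and (\ref{point}) follows.

Suppose now that $d+|x-\nu|<\delta/2$, and let $\lambda$, $\ell$ and $v_x$ be as in Proposition \ref{near}. Since $v^2\geq2\ell v-\ell^2$,
$$
f^\natural\leq(1-\alpha)\big(F^\natural-(k+2g\ell)(u-t\varphi)+g\ell^2\big)+\alpha c_0(r-u).
$$
As $|x''|\leq\eta$, we have $\lambda\to0$ uniformly. So for large $j$ the coefficient of $u$ on the right is negative everywhere on $S$, and by (\ref{lower}) we may replace $u$ by $\langle x,\xi\rangle-r$. The first term is then estimated by Proposition \ref{near}. For the second, (\ref{rbound}) gives
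$$
\sqrt{2/\pi}\,\Lambda\big(2r-\langle x,\xi\rangle\big)+\langle x,\nu\rangle\leq2+Cd^2.
$$
For small $\alpha$ the terms in $d^2$ have a non-positive sum, and (\ref{point}) is proved.

We integrate (\ref{point}) and use (\ref{flux}) and (\ref{contra}). The term containing $q$ drops out, and we obtain
\begin{equation}\label{right}
\int\Lambda f\,d\rho\leq1+(1-\alpha)ta_0+Ct^2|\beta(\varphi)|^2+o(t^2).
\end{equation}

\medskip
\noindent{\em The left side of (\ref{main}).} We expand using $P=r+u+u_+$. By (\ref{Br}), and because $u=\eta$ where $u_+>0$,
$$
\Bc(f_0,P)=1+c_0\int_S\Big(\frac2r-(N-1)\eta\Big)u_+\,d\sigma+c_0\int_S\big(|\nabla u|^2-(N-1)u^2\big)d\sigma.
$$
The integrals $\int_Su$ and $\int_Su\,\xi$ are $O(t^2)$, by the definition of $t$ and by (\ref{normal}). The spectral gap of $S$ above the linear functions therefore gives
\begin{equation}\label{f0}
\Bc(f_0,P)\geq1+c\Big(\|u\|_{H^1}^2+\int_Su_+\,d\sigma\Big)-o(t^2).
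\end{equation}

For $f_1$, Proposition \ref{wt}(i) and (\ref{Br}) give
$$
\Bc(F,P)-\Bc(\kappa v,r)=1+ta_0+\Bc(\kappa u_+,r)\geq1+ta_0.
$$
On $\{u_+>0\}$, the function $kv+gv^2$ agrees with $k(\eta-t\varphi)+g(\eta-t\varphi)^2$, whose $C^2$ norm tends to zero. Integrating by parts, we get $\Bc(\kappa v+\gamma v^2,u_+)=o(t^2)$. Also
$$
|\Bc(\gamma v^2,u)|\leq C\|v\|_\infty\|v\|_{H^1}\|u\|_{H^1}=o(t^2).
$$
The remaining terms are $-\Bc(\kappa v,u)-\Bc(\gamma v^2,r)$, and so
$$
\Bc(f_1,P)\geq1+ta_0+t^2\big[\Qc(V-\varphi)-\Bc(\kappa(V-\varphi),\varphi)\big]-o(t^2).
$$
The form $\Qc$ is weakly lower semicontinuous on $H^1(S)$, since its leading part is $\int k|\nabla v|^2$ and its other coefficients are bounded. Hence
\begin{equation}\label{f1}
\Bc(f_1,P)\geq1+ta_0+t^2\big[\Qc(U-\varphi)-\Bc(\kappa(U-\varphi),\varphi)\big]-o(t^2).
\end{equation}

\medskip
\noindent{\em Conclusion.} Insert (\ref{right}), (\ref{f0}) and (\ref{f1}) in (\ref{main}). The constant terms and the terms containing $a_0$ cancel. Dividing by $t^2$ and letting $j\to\infty$, we arrive at
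$$
c+(1-\alpha)\big[\Qc(U-\varphi)-\Bc(\kappa(U-\varphi),\varphi)\big]\leq C|\beta(\varphi)|^2,
$$
with $c>0$ and $C$ independent of $\varphi$. Now let $\varphi$ tend to $\Pi U$ in $H^1(S)$. The right side tends to zero by (\ref{betaU}). On the left, $\Bc(\kappa(U-\Pi U),\Pi U)=0$ by $SO(3)$-invariance, and $\Qc(U-\Pi U)\geq0$ by Proposition \ref{wt}(iv). Thus $c\leq0$. This contradiction proves Theorem \ref{stab}.

\medskip
We pass to Theorem \ref{shadow}. Round spheres give equality in (\ref{mink}), so it is enough to show that a surface satisfying the hypothesis, with $(\int|H|)^2\leq16\pi|\Sigma|$, is a round sphere. Rescale so that $\int|H|=8\pi$. Then $|\Sigma|\geq4\pi$, and $\Sigma$ has a shadow of radius $1-\varepsilon$. Theorem \ref{stab} gives $|\Sigma|=4\pi$ and $D(\Sigma)=0$. After a rigid motion, $x(\Sigma)$ therefore lies in the unit ball of $E$.

By (\ref{flux}), $\int\langle x,\nu\rangle\,d\rho=\int d\rho$, which forces $x=\nu$ on the nonempty open set $\{H\neq0\}$. This set is thus mapped into the unit sphere of $E$, so $|H|=2$ on it, and it is also closed. Hence $x$ is a covering of that sphere, and so a diffeomorphism onto it.

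\medskip
To prove Theorem \ref{local}, we may assume that the given sphere is the unit sphere of $E$. Then $|x|\leq1+\varepsilon/2$, and $\Sigma$ has a shadow of radius $1-\varepsilon/2$. Put $m=\int d\rho$. If $m>1+\varepsilon/2$, then (\ref{flux}) gives
$$
|\Sigma|/4\pi\leq(1+\varepsilon/2)m<m^2,
$$
which is (\ref{mink}) with strict inequality. Otherwise $1-\varepsilon/2\geq(1-\varepsilon)m$, so Theorem \ref{stab} applies to $m^{-1}x$. It gives (\ref{mink}), and the case of equality is settled as above. This completes the proofs.

\begin{remark}
{\rm Let $V_1(K)=\sqrt{2\pi}\,\E h$ be the first intrinsic volume of $K$, and let $R_K$ be its circumradius. Taking $f=1$ in (\ref{key}) and approximating, we get $\int|H|\geq2\pi V_1(K)$ for every closed connected surface. In $\R^3$ this is the mean width estimate of \cite{T} \cite{M}. Combined with (\ref{flux}), it gives
$$
\Big(\int_\Sigma|H|\,dA\Big)^2\geq4\pi\,\frac{V_1(K)}{R_K}\,|\Sigma|.
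$$
The ratio $V_1/R_K$ equals $4$ for three-dimensional balls and is larger for balls of higher dimension. So (\ref{mink}) also holds, strictly, when $K$ is close to a round ball of dimension at least four. Near three-dimensional balls the ratio takes values below $4$, and this is the range covered by Theorem \ref{stab}.}
\end{remark}

\begin{remark}
{\rm The function $F_1$ in the proof of Proposition \ref{wt} is exactly critical for the tilting of tangent planes, since the coefficient $1-3a$ of $\tau^2$ vanishes for it. This is the reason for the perturbation by $\chi$. Our test function is tied to a single $3$-plane, and the argument does not decide (\ref{mink}) when the convex hull is, for instance, close to a two-dimensional disc.}
\end{remark}

\end{document}
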